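\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Exact tails of diffusions with Markov switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notations}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
Consider $dY_t=-\lambda(X_t)Y_t\,dt+\sigma(X_t)\,dB_t$, where $X$ is a finite
irreducible Markov chain. Bardet, Gu\'erin and Malrieu classified the invariant
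law as polynomial, exponential-like or Gaussian-like through its critical
moments. We obtain an equivalent of its density in each regime, for all values of
the parameters. Logarithmic and stretched exponential corrections may appear. The
result follows from a single formula, valid for all one-dimensional switching
diffusions whose drifts, variances and jump rates are algebraic near infinity. We
also show that the trichotomy is false in dimension two.
\end{abstract}

\noindent\textbf{AMS Classification 2020: }60J60, 60J27, 34E05.

\section{Introduction and main results}

Our purpose is to find the exact asymptotic behavior of the invariant density of a
real diffusion with Markov switching. For Ornstein-Uhlenbeck dynamics, this
replaces the moment estimates of \cite{BGM} by equivalents, with no additional
assumption. We begin with that model.

Let $X$ be an irreducible Markov process on $E=\{1,\dots,d\}$, $d\geq2$, with
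generator $A$, jump rates $a(x)=-A(x,x)$ and invariant law $\mu$. Given
$\lambda:E\to\dR$, $\sigma:E\to(0,\infty)$ and an independent Brownian motion $B$,
consider
\begin{equation}\label{eq:OU}
dY_t=-\lambda(X_t)Y_t\,dt+\sigma(X_t)\,dB_t .
\end{equation}
We always assume the ergodicity condition $\sum_x\lambda(x)\mu(x)>0$ of
\cite{GIY}. The invariant law $\nu$ of $Y$ is a mixture of centered Gaussian laws
and has an even density $f$. Put
$$
\Lambda=\diag(\lambda(x)),\quad \Sigma=\diag(\sigma(x)^2),\quad
\underline\lambda=\min_E\lambda,\quad
\alpha=\sigma^2/\lambda,\quad \overline\alpha=\max_E\alpha,
$$
the last two when $\underline\lambda>0$. Write $\s(\Gamma)$ for the largest real
part of an eigenvalue of a matrix $\Gamma$.

\begin{thm}[de Saporta-Yao \cite{SY}, Bardet-Gu\'erin-Malrieu \cite{BGM}]
\label{th:old}\
\begin{enumerate}
\item If $\underline\lambda<0$, then $\nu((y,\infty))\sim Cy^{-\kappa}$, where
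$C>0$ and $\kappa$ is the positive zero of $p\mapsto\s(A-p\Lambda)$.
\item If $\underline\lambda=0$, the Laplace transform of $\nu$ is finite exactly
on a bounded interval $(-v_c,v_c)$.
\item If $\underline\lambda>0$, then $e^{\delta y^2}$ is $\nu$-integrable for
$\delta<1/\overline\alpha$, and is not for $\delta>1/\overline\alpha$.
\end{enumerate}
\end{thm}

Later work has mostly enlarged the class of models. Criteria for heavy or light
tails are given in \cite{HS} for Cox-Ingersoll-Ross dynamics and in \cite{LS} for
L\'evy noise. Alsmeyer and Behme \cite{AB} extend Point 1 to equations driven by
Markov additive processes. Lindskog and Pal Majumder \cite{LM} represent $\nu$
through perpetuities when $E$ is countable, and Zhang and Wang \cite{ZW} treat two
states by Fourier analysis.

Two precise results are close to the light-tailed cases. Gamma-like tails are
obtained in \cite{BDIM} for some perpetuities with i.i.d.\ coefficients. Bakhtin,
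Hurth and Mattingly \cite{BHM} describe the invariant densities of switched flows
on the line near a zero of exactly one of the vector fields. The conditional
variance of $Y$ is such a flow, so their setting corresponds to Point 3 when
$\alpha$ has a single maximizer. To our knowledge, no equivalent of the tail was
known in Points 2 and 3 for a general chain.

\begin{nota}\label{nota}
For $F,G\subset E$, $\Gamma_{FG}$ is the corresponding block of a matrix $\Gamma$,
and $\Gamma_F=\Gamma_{FF}$. When $\underline\lambda>0$, let
$K=\{x:\alpha(x)=\overline\alpha\}$.

When $\underline\lambda=0$, let $M=\{\lambda>0\}$ and $N=\{\lambda=0\}$. Split $N$
into the communicating \emph{classes} of the chain killed outside $N$. For a class
$\cC$, let $v_\cC$ be the positive zero of
$v\mapsto\s(A_\cC+\frac{v^2}2\Sigma_\cC)$. Set $v_c=\min_\cC v_\cC$ (this is the
constant of Theorem \ref{th:old}), and call $\cC$ \emph{critical} if $v_\cC=v_c$.
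Let $\cG$ be the transition graph of $X$ with each class contracted to one vertex
and loops removed. Every cycle of $\cG$ meets $M$. Define
\begin{equation}\label{eq:omega}
\omega=\min\frac{\text{number of points of $M$ on the cycle}}
{\text{number of critical classes on the cycle}},
\end{equation}
over the simple directed cycles of $\cG$ which contain a critical class. Finally,
for $y>0$, let $w(y)$ be the positive zero of
$v\mapsto\s(A-vy\Lambda+\frac{v^2}2\Sigma)$.
\end{nota}

Here is the sharp form of the trichotomy.

\begin{thm}\label{th:tricho}
There is $C\in(0,\infty)$ such that the following holds as $y\to+\infty$.
\begin{enumerate}
\item If $\underline\lambda<0$, then $f(y)\sim Cy^{-\kappa-1}$.
\item If $\underline\lambda=0$, there are $\theta\in\dR$ and an integer $k\geq0$
such that
$$
f(y)\sim C\,y^{\theta}(\log y)^k\exp\big(-v_cy+R(y)\big).
$$
Here $R$ is the finite linear combination of powers of $y$, with rational
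exponents in $(0,1)$, determined by $R'=v_c-w+O(1/y)$. Moreover:
\begin{enumerate}
\item $R=0$ if $\omega\geq1$, and $R(y)\sim cy^{1-\omega}$ with $c>0$ if
$\omega<1$. Every positive rational is the value of $\omega$ for some model.
\item If there is only one critical class, then $R=0$, $k=0$ and
\begin{equation}\label{eq:theta}
\theta=\frac{\ell A_{NM}\Lambda_M^{-1}A_{MN}\,\xi}{v_c^2\;\ell\,\Sigma_N\xi},
\end{equation}
where $\ell,\xi$ are left and right null vectors of $A_N+\frac{v_c^2}2\Sigma_N$.
\end{enumerate}
\item If $\underline\lambda>0$, then
$$
f(y)\sim C\,y^{-\gamma}(\log y)^k\exp(-y^2/\overline\alpha),
$$
where $-\gamma=\s(\Lambda_K^{-1}A_K)$ and $k+1$ is the size of the largest Jordan
block of $\Lambda_K^{-1}A_K$ for this eigenvalue.
\end{enumerate}
\end{thm}

Point 1 is only the local form of the theorem of \cite{SY}. The new statements are
Points 2 and 3, in which $\nu((y,\infty))$ is then equivalent to $f(y)/v_c$ and to
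$\overline\alpha f(y)/(2y)$ respectively. When several classes are critical we do
not have a closed formula for $(\theta,k)$. This pair is then determined by the
formal solutions of a linear differential system, see Proposition \ref{prop:max}.

\begin{rem}
By Point 3, $e^{y^2/\overline\alpha}$ is $\nu$-integrable if and only if
$\gamma>1$. For $K=\{x\}$ this means $a(x)>\lambda(x)$. The main theorem of
\cite{BGM} asserts that this function is never integrable, but its proof covers
only $\delta\neq1/\overline\alpha$. The boundary case has to be corrected as above.
\end{rem}

\begin{rem}
The constant $C$ in Points 2 and 3 is an explicit limit. Applying the generator of
$(X,Y)$ to the functions $y^{2n}\mathbf 1_{\{x\}}$ gives
$$
m_{2n}:=\int y^{2n}\,\nu(dy)=\frac{(2n)!}{2^n}\;
\mu\,\Sigma(2\Lambda-A)^{-1}\Sigma(4\Lambda-A)^{-1}\cdots
\Sigma(2n\Lambda-A)^{-1}\mathbf 1 .
$$
Bounded sets contribute negligibly to high moments. So, if the equivalent is
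written $f\sim Cf_*$, then
$C=\lim_n m_{2n}/\big(2\int_2^\infty y^{2n}f_*(y)\,dy\big)$.
\end{rem}

The three regimes are instances of one formula, for which neither the linearity of
the drift nor the autonomy of $X$ is needed. A \emph{Puiseux function} is a
function given for large $y$ by a convergent series $\sum_{j\leq j_0}c_jy^{j/q}$,
with $q$ a positive integer and real $c_j$. These germs form a field, which
contains the real algebraic functions. Consider a non-explosive switching
diffusion whose generator on some $E\times(y_0,\infty)$ is
\begin{equation}\label{eq:gen}
\cA\varphi(x,y)=\tfrac12\sigma_x(y)^2\partial_y^2\varphi(x,y)
+b_x(y)\partial_y\varphi(x,y)+\sum_{z\in E}A_y(x,z)\varphi(z,y).
\end{equation}
We assume that the coefficients are Puiseux functions, that $\sigma_x>0$ and that
$A_y$ is an irreducible generator. Set
$$
H(y,v)=\s\Big(A_y+\diag\big(vb_x(y)+\tfrac{v^2}2\sigma_x(y)^2\big)\Big).
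$$
By Lemma \ref{lem:w} below, $v\mapsto H(y,v)/v$ has a unique zero $w(y)$, and $w$
is a Puiseux function. This agrees with Notations \ref{nota}. Let $W$ be the
finite combination of positive powers of $y$ such that
$$
W'(y)=w(y)+O(1/y).
$$

\begin{thm}\label{th:general}
Let $\overline\nu$ be an invariant probability measure charging
$E\times(y_0,\infty)$. On this set $\overline\nu$ has densities $(f_x)_{x\in E}$,
and there are $C_x>0$, $\theta_x\in\dR$ and integers $k_x\geq0$ such that
$$
f_x(y)\sim C_x\,y^{\theta_x}(\log y)^{k_x}e^{-W(y)}\qquad(y\to+\infty).
$$
\end{thm}

The function $H$ is the usual Hamiltonian for large deviations of switching
processes in the limit of fast switching and small noise, see \cite{BF,PS}. Here
there is no small parameter. We start from the Hukuhara-Turrittin theorem, which
writes $f_x$ as a sum of possibly oscillating terms. We then use a maximum
principle to exclude oscillations at leading order, and a flux inequality to
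identify the exponential factor. Neither step requires a spectral gap, which is
why degenerate parameters are covered.

One may ask whether the trichotomy survives in higher dimension. It does not, even
with two states and stable drift matrices.

\begin{thm}\label{th:plane}
Let $X$ jump at rate $1$ on $\{-1,1\}$, and let $Y$ solve \eqref{eq:OU} in $\dR^2$
with $\sigma=I_2$ and
$\lambda(x)=\left(\begin{smallmatrix}0&x\\-x&1\end{smallmatrix}\right)$. Then $Y$
has a unique stationary law $\nu$, and
$$
-\log\nu(\{|y|>u\})\asymp u^{6/5}(\log u)^{2/5}\qquad(u\to\infty).
$$
\end{thm}

Here $\asymp$ means that the ratio stays between two positive constants.

Section \ref{sec:general} contains the proof of Theorem \ref{th:general} and of
the polynomial case. The Gaussian-like and exponential-like cases are deduced in
Sections \ref{sec:gauss} and \ref{sec:expo}. Section \ref{sec:plane} deals with
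the planar example.

\section{Exact tails for the switched diffusion}\label{sec:general}

We use the following facts from Perron-Frobenius theory. Let $\Gamma$ have
nonnegative off-diagonal entries. Then $e^{t\Gamma}\geq0$ for $t\geq0$, and
$\s(\Gamma)$ is the only eigenvalue of maximal real part. It has nonnegative
eigenvectors. It is nondecreasing in the entries, and convex in the diagonal (by
the Feynman-Kac formula and H\"older's inequality, as in \cite[Section 4]{BGM}).
If $\Gamma$ is irreducible, $\s(\Gamma)$ is simple, has positive eigenvectors and
strictly exceeds the value of $\s$ at any proper principal submatrix. If moreover
$\s(\Gamma)<0$, the entries of $-\Gamma^{-1}$ are positive.

\subsection{The Hamiltonian and the stationary equations}

\begin{lem}\label{lem:w}
The function $v\mapsto H(y,v)/v$, extended by continuity at $0$, has a unique zero
$w(y)$, and $w$ is a Puiseux function. There are column vectors $\chi,r$ of
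Puiseux functions such that, for large $y$,
\begin{equation}\label{eq:chi}
r_x=1+w\chi_x>0,\qquad (A_y\chi)_x=-\big(b_x+\tfrac w2\sigma_x^2\big)r_x .
\end{equation}
\end{lem}

\begin{proof}
The function $H$ is analytic, $H(y,0)=0$, and
$H(y,v)-\frac{v^2}2\min_x\sigma_x^2$ is convex in $v$. Hence $H(y,v)/v$ increases
strictly from $-\infty$ to $+\infty$, and its zero $w$ is continuous in $y$. This
zero is a root of the polynomial $\det(A_y+\diag(vb_x+\frac{v^2}2\sigma_x^2))$. By
the Newton-Puiseux theorem, the roots are finitely many convergent Puiseux series
with complex coefficients. Two distinct ones never meet for large $y$, so $w$ is
one of them.

If $w\not\equiv0$, take a null vector $r$ of this matrix at $v=w$ over the field
of Puiseux functions. Up to its sign it is a positive Perron vector, and we put
$\chi_x=(r_x-1)/w$. If $w\equiv0$, then $\partial_vH(y,0)=0$, which says that $b$
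is centered under the invariant law of $A_y$. The system $A_y\chi=-b$ is then
solvable for all large $y$, hence over the field, and we put $r=\mathbf 1$.
\end{proof}

For a row vector of functions $u=(u_x)$, define the fluxes
$J_x[u]=b_xu_x-\frac12(\sigma_x^2u_x)'$ and consider the system
\begin{equation}\label{eq:FP}
J[u]'=uA_y .
\end{equation}
Let $\varphi$ be smooth, zero for $y\leq y_1$ and equal to a constant independent
of $x$ for $y\geq y_2$, where $y_0<y_1<y_2$. Then $\varphi$ and $\cA\varphi$ are
bounded, so $\int\cA\varphi\,d\overline\nu=0$ by It\^o's formula. Taking $\varphi$
with compact support shows that $\overline\nu$ solves \eqref{eq:FP} in the sense
of distributions. As $\sigma_x>0$, it is a classical analytic solution
$\ff=(f_x)$, which is nonnegative and nonzero. Taking $\varphi$ independent of $x$
gives
\begin{equation}\label{eq:flux}
\sum_{x\in E}J_x[\ff]=0 .
\end{equation}

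The \emph{monomials} $y^\beta(\log y)^k$, with $\beta\in\dR$ and
$k\in\{0,1,\dots\}$, are ordered by their growth. A \emph{series} is a formal
linear combination of monomials in which, for each $n$, only finitely many exceed
$y^{-n}$. Real series form an ordered ring, the sign being that of the leading
coefficient. Every series satisfies $S'=O(S/y)$, in the sense of leading
monomials. A smooth function is \emph{tame} if it has a series as asymptotic
expansion at $+\infty$, and this expansion can be differentiated termwise any
number of times. A tame function is \emph{flat} if its series is zero.

\begin{thm}[Hukuhara-Turrittin, see {\cite[\S19]{Was}} and
{\cite[Chapters 3 and 7]{vdPS}}]\label{th:HT}
A first order linear system with Puiseux coefficients has, for large $y$, a
fundamental matrix $T(y)y^Le^{Q(y)}$ with the following properties. The matrix $Q$
is diagonal, and its entries are complex polynomials in some $y^{1/q}$ without
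constant term. The matrix $L$ is constant and commutes with $Q$. The matrix $T$ is
holomorphic in a sector around the positive axis, and its asymptotic expansion
there is an invertible matrix of formal Laurent series in $y^{-1/q}$.
\end{thm}

By Cauchy's formula the entries of $T$ are tame. Apply the theorem to
\eqref{eq:FP}, seen as a system for $(u,u')$, and split $\mathbb C^{2d}$ according
to the entries of $Q$ and the imaginary parts of the eigenvalues of $L$. We obtain
a finite decomposition
\begin{equation}\label{eq:dec}
\ff=\sum_je^{-W_j+i\psi_j}F_j ,
\end{equation}
in which each term is a nonzero solution of \eqref{eq:FP} and each $F_j$ is a tame
vector. The $W_j$ are real polynomials in $y^{1/q}$ without constant term. Each
\emph{phase} $\psi_j$ is such a polynomial plus a real multiple of $\log y$. The
pairs $(W_j,\psi_j)$ are distinct. No $F_j$ is flat, since $(Ty^L)^{-1}$ grows at
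most polynomially.

\subsection{Absence of oscillations}

\begin{prop}\label{prop:osc}
Let $W_*$ be the eventually smallest of the $W_j$. There is a real solution $g$ of
\eqref{eq:FP} such that, for all $x$, $f_x\sim g_x$ and $e^{W_*}g_x$ is tame with
a positive series. Moreover $e^{W_*}\sum_xJ_x[g]$ is flat.
\end{prop}

\begin{proof}
After multiplication by $e^{W_*}$, the terms of \eqref{eq:dec} with $W_j\neq W_*$
and their derivatives decay faster than any power. We keep only the other indices,
whose phases are distinct. Let $j=0$ denote the zero phase, with $F_0=0$ if it is
absent, and put $g=e^{-W_*}\re F_0$.

If $\psi$ is a nonzero phase, the derivative of $t\mapsto\psi(e^t)$ is eventually
monotone and bounded away from $0$. An integration by parts shows that
$e^{i\psi(e^t)}$ has a bounded primitive. Therefore
\begin{equation}\label{eq:mean}
\phi=\sum_jc_je^{i\psi_j}+o(1)\quad\Longrightarrow\quad
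c_j=\lim_{\tau\to\infty}\frac1\tau\int_{t_0}^\tau\phi(e^t)e^{-i\psi_j(e^t)}\,dt .
\end{equation}
In particular, $|c_j|\leq c_0$ if $\phi\geq0$.

\emph{Step 1: $g$ is positive.} Call $x$ visible if some $F_{j,x}$ is not flat. At
least one state is visible. For a visible $x$, let $m_x$ be the largest monomial
occurring in the $F_{j,x}$, and $c_{j,x}$ its coefficient in $F_{j,x}$. Then
\begin{equation}\label{eq:lead}
0\leq e^{W_*}f_x/m_x=\sum_jc_{j,x}e^{i\psi_j}+o(1),
\end{equation}
so $c_{0,x}>0$ by \eqref{eq:mean}. Thus the series of $e^{W_*}g_x$ is positive if
$x$ is visible, and zero otherwise. If $x$ is not visible, the $x$-th equation of
\eqref{eq:FP} shows that $\sum_{z\neq x}e^{W_*}g_zA_y(z,x)$ is flat. All its terms
have nonnegative series, so no $z$ with $A_y(z,x)\not\equiv0$ is visible. By
irreducibility no state would be visible. Hence all states are visible.

\emph{Step 2: $c_{j,x}=0$ for $j\neq0$.} Fix $j\neq0$, put
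$\zeta_x=c_{j,x}/c_{0,x}$ and
$$
p_x=\frac{\re\big(e^{-W_*+i\psi_j}F_{j,x}\big)}{g_x}
=\re\big(\zeta_xe^{i\psi_j}\big)+o(1).
$$
Both $g$ and $(g_xp_x)_x$ solve \eqref{eq:FP}. Hence $\mathcal Lp=0$, where
$$
(\mathcal Lp)_x=\tfrac12\sigma_x^2p_x''
+\Big(\frac{(\sigma_x^2g_x)'}{g_x}-b_x\Big)p_x'
+\sum_{z\neq x}\frac{g_z}{g_x}A_y(z,x)(p_z-p_x).
$$
Let $[y_1,y_2]$ be an interval on which $g>0$. For $c$ large and any $\eps>0$ we
have $\mathcal L(p+\eps e^{cy})>0$ there, so the maximum of $p+\eps e^{cy}$ over
$E\times[y_1,y_2]$ is not interior. Letting $\eps\to0$, we see that $\max_xp_x$
reaches its maximum over $[y_1,y_2]$ at an endpoint.

Suppose that $\zeta\neq0$. The periodic function
$\Theta(t)=\max_x\re(\zeta_xe^{it})$ is not constant, as it equals
$\max_x|\zeta_x|$ at finitely many points of each period. We have
$\max_xp_x=\Theta(\psi_j)+o(1)$ and $|\psi_j|\to\infty$. Choose large
$y_1<y<y_2$ such that $\Theta(\psi_j)$ is minimal at $y_1,y_2$ and maximal at $y$.
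This contradicts the previous paragraph. So $\zeta=0$, and \eqref{eq:lead} gives
$f_x\sim g_x$.

\emph{Step 3: the flux.} By \eqref{eq:flux}, $\sum_je^{i\psi_j}\tilde F_j$ decays
faster than any power, where
$\tilde F_j=e^{W_*-i\psi_j}\sum_xJ_x[e^{-W_*+i\psi_j}F_j]$ is tame. If some
$\tilde F_j$ were not flat, dividing by the largest monomial present would
contradict \eqref{eq:mean}. Hence $e^{W_*}\sum_xJ_x[g]=\re\tilde F_0$ is flat.
\end{proof}

\subsection{Identification of the exponents}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Proposition \ref{prop:osc} it remains to prove that $W_*=W$. Assume the
contrary. Then the Puiseux function $\eps=w-W_*'$ satisfies $y|\eps|\to\infty$. We
work in the ordered ring of real series and set $DS=S'+\eps S$. Since
$S'=O(S/y)$,
\begin{equation}\label{eq:sign}
DS\text{ has the sign of }\eps S .
\end{equation}
Let $G_x>0$ and $I_x$ be the series of $e^{W_*}g_x$ and $e^{W_*}J_x[g]$. Put
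$e_x=r_xD(\frac12\sigma_x^2G_x)$, which is nonzero with the sign of $\eps$. We
have $e^{W_*}(e^{-W_*}S)'=DS-wS$. The definition of the flux thus gives
$I_x=(b_x+\frac w2\sigma_x^2)G_x-D(\frac12\sigma_x^2G_x)$. By \eqref{eq:FP},
Proposition \ref{prop:osc} and \eqref{eq:chi},
\begin{equation}\label{eq:three}
DI-wI=GA_y,\qquad\sum_xI_x=0,\qquad G_x(A_y\chi)_x=-r_xI_x-e_x .
\end{equation}
Label the states so that $\chi_1\leq\dots\leq\chi_d$. For $1\leq n<d$, put
$\delta_n=\chi_{n+1}-\chi_n\geq0$ and $S_n=\sum_{x>n}I_x$. Multiply the first
identity of \eqref{eq:three} by $\chi$. Since $r=\mathbf 1+w\chi$, the two others
give $(DI)\chi+\sum_xe_x=0$. After summation by parts, this is
\begin{equation}\label{eq:total}
\sum_{i=1}^{d-1}\delta_iDS_i+\sum_xe_x=0 .
\end{equation}

Now take $m\in\{n,n+1\}$ and $\varphi=(\chi-\chi_m)_+$. Since $A_y$ is a generator,
$(A_y\varphi)_x\geq(A_y\chi)_x$ for $x>n$, and $(A_y\varphi)_x\geq0$ for
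$x\leq n$. Moreover $r_x=r_m+w\varphi_x$ for $x>n$. Thus \eqref{eq:three} yields
$$
(DI-wI)\varphi\geq-\sum_{x>n}(r_xI_x+e_x)=-wI\varphi-r_mS_n-\sum_{x>n}e_x ,
$$
where $(DI)\varphi=\sum_{i\geq m}\delta_iDS_i$. We write this inequality for
$m=n+1$, and then for $m=n$ after subtracting \eqref{eq:total}:
\begin{align}
r_{n+1}S_n&\geq-\sum_{i>n}\delta_iDS_i-\sum_{x>n}e_x,\label{eq:down}\\
r_nS_n&\geq\sum_{i<n}\delta_iDS_i+\sum_{x\leq n}e_x .\label{eq:up}
\end{align}
If $\eps>0$, then \eqref{eq:sign} and \eqref{eq:up} give successively
$S_1>0,\dots,S_{d-1}>0$, so the left side of \eqref{eq:total} is positive. If
$\eps<0$, then \eqref{eq:sign} and \eqref{eq:down} give successively
$S_{d-1}>0,\dots,S_1>0$, so the left side of \eqref{eq:total} is negative. Both
cases are impossible.
\end{proof}

\begin{proof}[Proof of Point 1 of Theorem \ref{th:tricho}]
Summing over $x$ gives $f\sim Cy^\theta(\log y)^ke^{-W}$. This is compatible with
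Point 1 of Theorem \ref{th:old} only if $W=0$, $\theta=-\kappa-1$ and $k=0$.
\end{proof}

For light tails, the remaining exponents can be read from the formal expansion of
the fundamental matrix. In particular they depend only on the expansions of the
coefficients at infinity.

\begin{prop}\label{prop:max}
Assume that $W\neq0$, and take $L$ in Jordan form in Theorem \ref{th:HT}. Consider
the solutions $u$ of \eqref{eq:FP} given by the columns with exponential factor
$e^{-W}$ and a real eigenvalue of $L$. Then $y^{\theta_x}(\log y)^{k_x}$ is the
largest monomial occurring in the functions $e^Wu_x$.
\end{prop}

\begin{proof}
The solution $g$ is the real part of a combination of these columns. So it
suffices to prove that any real solution $u$ with $e^Wu$ tame satisfies $u\leq cg$
near infinity, for some $c$. Choose $y_1$ large and $c$ such that $\phi=u-cg$ is
negative at $y_1$. The $\phi_x$ are analytic, so their zeros are isolated. Away
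from these zeros, set
$$
U(y)=\{x:\phi_x(y)>0\},\qquad \Phi(y)=\sum_{x\in U(y)}J_x[\phi](y).
$$
Between zeros, $\Phi'=\sum_z\phi_z\sum_{x\in U}A_y(z,x)\leq0$, strictly unless $U$
is $\emptyset$ or $E$. A zero of $\phi_x$ contributes a jump
$-\frac12\sigma_x^2|\phi_x'|$ to $\Phi$. Thus $\Phi$ is nonincreasing. It vanishes
near $y_1$. It tends to $0$ at infinity, because the integrability of $\ff$ forces
$W\to+\infty$. Hence $\Phi\equiv0$ on $[y_1,\infty)$. So $U$ can leave $\emptyset$
only for $E$, at a point where $\phi=\phi'=0$. This is excluded by uniqueness for
\eqref{eq:FP}, and $\phi\leq0$ follows.
\end{proof}

In the next two sections we return to \eqref{eq:OU}, for which \eqref{eq:FP} reads
\begin{equation}\label{eq:FPOU}
\tfrac12\sigma(x)^2g_x''+\lambda(x)(yg_x)'+(gA)_x=0 .
\end{equation}
We put $h=e^Wg$ and write $|\cdot|$ for the $\ell^1$ norm. By Proposition
\ref{prop:osc}, $f\sim e^{-W}|h|$, the function $|h|$ is equivalent to a positive
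multiple of a monomial, and for large $y$
\begin{equation}\label{eq:der}
h_x>0,\qquad h_x'=O(h_x/y),\qquad h_x''=O(h_x/y^2).
\end{equation}
It is therefore enough to find $W$ and the order of magnitude of $|h|$.

\section{Gaussian tails for the switched diffusion}\label{sec:gauss}

\begin{proof}[Proof of Point 3 of Theorem \ref{th:tricho}]
Here $H(y,v)=\s\big(A+\diag(\frac12v\lambda(x)(v\alpha(x)-2y))\big)$. This is
nonpositive at $v=2y/\overline\alpha$, so $w\geq2y/\overline\alpha$. Since $\s$
dominates the diagonal entries,
$\frac12w\lambda(x)(w\overline\alpha-2y)\leq a(x)$ for $x\in K$. Hence
$w=2y/\overline\alpha+O(1/y)$ and $W=y^2/\overline\alpha$. Equation
\eqref{eq:FPOU} becomes
$$
\frac{\sigma(x)^2}2h_x''
+\lambda(x)\Big(1-\frac{2\alpha(x)}{\overline\alpha}\Big)yh_x'
+\lambda(x)\Big(1-\frac{\alpha(x)}{\overline\alpha}\Big)
\Big(1-\frac{2y^2}{\overline\alpha}\Big)h_x+(hA)_x=0 .
$$
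For $x\notin K$, \eqref{eq:der} gives $h_x=O(|h|/y^2)$, so $|h|\sim|h_K|$. For
$x\in K$ it gives
$$
\lambda(x)yh_x'=(h_KA_K)_x+\sum_{z\notin K}h_zA(z,x)+O(h_x/y^2),
$$
where the sum is nonnegative and $O(|h_K|/y^2)$. Put $\Gamma=\Lambda_K^{-1}A_K$
and $Z(t)=h_K(e^t)\Lambda_K$. For some $c$ and all $t\geq t_0\geq0$,
$$
-ce^{-2t}Z_x\leq(Z'-Z\Gamma)_x\leq ce^{-2t}|Z| .
$$
As $-\gamma$ is the only eigenvalue of $\Gamma$ with maximal real part,
$\|e^{t\Gamma}\|\asymp\phi(t):=(1+t)^ke^{-\gamma t}$ for $t\geq0$.

By the left inequality,
$\tau\mapsto\exp(-\frac c2e^{-2\tau})Z(\tau)e^{(t-\tau)\Gamma}$ is nondecreasing
on $[t_0,t]$. Since $Z(t_0)$ is positive, $|Z|/\phi$ is bounded below. By
variation of constants and the bound
$\phi(t-\tau)\phi(\tau)\leq(1+\tau)^k\phi(t)$,
$$
\frac{|Z(t)|}{\phi(t)}\leq c'+c'\int_{t_0}^t(1+\tau)^ke^{-2\tau}\,
\frac{|Z(\tau)|}{\phi(\tau)}\,d\tau .
$$
Gronwall's lemma shows that $|Z|/\phi$ is bounded above. Thus
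$|h|\asymp y^{-\gamma}(\log y)^k$.
\end{proof}

\begin{rem}
All powers of the logarithm occur. Let $X$ run through the cycle
$1\to2\to\dots\to d\to1$ at rate $1$. Take $\lambda\equiv1$, $\sigma(x)^2=2$ for
$x<d$ and $\sigma(d)=1$. Then $\Gamma$ is a single Jordan block and
$f(y)\sim Cy^{-1}(\log y)^{d-2}e^{-y^2/2}$.
\end{rem}

\section{Exponential tails for the switched diffusion}\label{sec:expo}

We now assume that $\underline\lambda=0$. We first look at a family of chains for
which the stretched exponential correction can be computed by hand.

\subsection{The cyclic case}\label{sec:cycle}

Let $X$ run through a cycle of length $m+n$ at rate $1$, with $m,n\geq1$. Take
$\sigma^2\equiv2$, $\lambda=1$ on $m$ states and $\lambda=0$ on the $n$ others.
Each point of $N$ is a critical class, $v_c=1$ and $\omega=m/n$. A Perron vector
satisfies $r_{x+1}=(1+wy\lambda(x)-w^2)r_x$. Hence $0<w<1$ and
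$$
(1-w^2)^n(1+wy-w^2)^m=1 .
$$
Since $w\to1$ (see Proposition \ref{prop:omega}), $1-w\sim\frac12y^{-m/n}$. For
$m<n$ we get $R(y)\sim\frac n{2(n-m)}y^{1-m/n}$. With three states, $m=1$ and
$n=2$, we have $1-w=\frac12y^{-1/2}+O(1/y)$, and the exponential factor of $f$ is
exactly $e^{-y+\sqrt y}$.

\subsection{The general case}

The next statement is proved by a max-algebra argument of the kind used for Perron
eigenvalues in \cite{ABG}.

\begin{prop}\label{prop:omega}
There is $c>0$ such that $v_c-w(y)\sim cy^{-\omega}$.
\end{prop}

\begin{proof}
We have $\partial_vH(y,0)=-y\sum_x\lambda(x)\mu(x)<0$, so $w>0$. For $v>0$,
$H(y,v)$ is nonincreasing in $y$, so $w$ is nondecreasing. Comparison with the
principal submatrix indexed by a critical class gives $w<v_c$. Put $\eps=v_c-w$.
The Perron vector $r$ of Lemma \ref{lem:w} satisfies
\begin{align*}
r_x&=\big(a(x)+wy\lambda(x)-\tfrac{w^2}2\sigma(x)^2\big)^{-1}
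\sum_{z\neq x}A(x,z)r_z &&\text{for }x\in M,\\
r_\cC&=-\big(A_\cC+\tfrac{w^2}2\Sigma_\cC\big)^{-1}
A_{\cC,E\setminus\cC}\,r_{E\setminus\cC}&&\text{for each class }\cC.
\end{align*}
The first prefactor is of order $1/y$. The entries of
$-(A_\cC+\frac{v^2}2\Sigma_\cC)^{-1}$ are positive and continuous for
$0\leq v<v_\cC$. They are all of order $1/(v_\cC-v)$ as $v\uparrow v_\cC$, because
the Perron eigenvalue is simple, has positive eigenvectors, and vanishes at
$v_\cC$ with a positive derivative.

It follows that the coordinates of $r$ within a class are comparable. Let
$\bar r_i$ be the largest coordinate of $r$ on the vertex $i$ of $\cG$. Then
$$
\bar r_i\asymp\pi_i\max_{j:\,i\to j}\bar r_j,\qquad
\pi_i=\begin{cases}1/y&\text{if }i\in M,\\
1/\eps&\text{if $i$ is a critical class,}\\
1&\text{otherwise.}\end{cases}
$$
Multiply along a simple cycle with $m$ points of $M$ and $n$ critical classes. We
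get $y^{-m}\eps^{-n}=O(1)$, and so $y^{-\omega}=O(\eps)$.

Conversely, the $\bar r_j$ are Puiseux functions, so each vertex has a successor
which realizes the maximum for all large $y$. Following these edges leads to a
simple cycle for which $y^{-m}\eps^{-n}\asymp1$. As $m\geq1$, we have $n\geq1$ and
$\eps\asymp y^{-m/n}\leq y^{-\omega}$. Thus $\eps\asymp y^{-\omega}$, which is
enough since $\eps$ is a Puiseux function.
\end{proof}

\begin{proof}[Proof of Point 2 of Theorem \ref{th:tricho}]
By Proposition \ref{prop:omega}, $W=v_cy-R$ with $R$ as described. Theorem
\ref{th:general} and Section \ref{sec:cycle} then give the equivalent and (a).

Assume that there is one critical class. Then $\omega\geq1$ and $W=v_cy$. The
matrix $\Gamma=A_N+\frac{v_c^2}2\Sigma_N$ is block triangular, and only its
critical block is singular. So $0=\s(\Gamma)$ is algebraically simple, and we may
take $\ell,\xi\geq0$ with $\ell\,\Sigma_N\xi=1$.

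For $x\in M$, \eqref{eq:FPOU} and \eqref{eq:der} give
$v_cy\lambda(x)h_x=\sum_{z\neq x}h_zA(z,x)+O(h_x)$. Hence $h_M=O(|h|/y)$, and then
\begin{equation}\label{eq:hM}
h_M=\frac1{v_cy}\,h_NA_{NM}\Lambda_M^{-1}+O(|h|/y^2).
\end{equation}
On $N$, \eqref{eq:FPOU} reads
\begin{equation}\label{eq:hN}
h_N\Gamma=v_ch_N'\Sigma_N-\tfrac12h_N''\Sigma_N-h_MA_{MN}.
\end{equation}
The right side is $O(|h|/y)$. Setting $Z=h_N\Sigma_N\xi$, we deduce that
$h_N=Z\ell+O(|h|/y)$ and $|h|\asymp Z$. Multiply \eqref{eq:hN} by $\xi$ and use
\eqref{eq:hM}. This gives $Z'/Z=\theta/y+O(y^{-2})$, with $\theta$ as in
\eqref{eq:theta}. Thus $|h|\asymp y^\theta$.
\end{proof}

\begin{rem}
For $d=2$, $\lambda(1)=\lambda$ and $\lambda(2)=0$, \eqref{eq:theta} gives
$\theta=a(1)/(2\lambda)$. This can be checked directly. With
$\beta=\sigma(2)^2/(2a(2))$, the Laplace transforms $L_x$ of the $f_x$ satisfy
$$
a(2)L_2=\frac{a(1)L_1}{1-\beta v^2},\qquad
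\lambda vL_1'=\big(\tfrac12\sigma(1)^2v^2-a(1)\big)L_1+a(2)L_2,
$$
whence
$$
L_1(v)+L_2(v)=\frac{1-\mu(1)\beta v^2}{1-\beta v^2}\,
(1-\beta v^2)^{-a(1)/(2\lambda)}\,e^{\sigma(1)^2v^2/(4\lambda)} .
$$
The exponent $1+a(1)/\lambda$ in the two-state formula of \cite{BGM} should
therefore read $a(1)/(2\lambda)$.
\end{rem}

\section{Intermediate tails for a planar switched diffusion}\label{sec:plane}

We use polar coordinates, as is done for planar switched systems in \cite{BLMZ}.
The lower bound forces a long run of weak contractions, as in the study of
thin-tailed perpetuities \cite{GG}. Below, $|\cdot|$ is the Euclidean norm and
$c,C$ are positive constants which may change from line to line.

\begin{proof}[Proof of Theorem \ref{th:plane}]
Let $X$ be stationary, and let $\Psi_t'=-\lambda(X_t)\Psi_t$ with $\Psi_0=I_2$. We
have $\lambda(x)^\top=\lambda(-x)$, and $(-X_{-t})$ has the law of $(X_t)$. We
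show below that $\Psi_t$ decays exponentially in $L^p$. Solving \eqref{eq:OU} from
time $-\infty$ then shows that the unique stationary law is that of $V^{1/2}G$,
where
$$
V=\int_0^\infty\Psi_t^\top\Psi_t\,dt
$$
and $G$ is an independent standard Gaussian vector. If
$\Psi_tz=\rho_t(\cos\phi_t,\sin\phi_t)$, then
$$
\rho_t'=-\rho_t\sin^2\phi_t,\qquad\phi_t'=X_t-\sin\phi_t\cos\phi_t .
$$
In particular $X_t\phi_t'\in[\frac12,\frac32]$.

\emph{Upper bound.} On an interval of length $\tau\leq1$ without jumps, $\phi$ is
monotone with speed in $[\frac12,\frac32]$, so $\int\sin^2\phi_t\,dt\geq c\tau^3$.
Let $N_i$ be the number of jumps in $[i-1,i]$. The $N_i$ are independent Poisson
variables of mean $1$. By convexity,
$$
\|\Psi_t\|\leq\prod_{i\leq t}\exp\big(-c/(1+N_i)^2\big).
$$
For large $p$, put $\ell_p=p^{1/3}(\log p)^{2/3}$ and
$n=\lceil(p/\log p)^{1/3}\rceil$. Then
$$
\dE\,e^{-cp/(1+N_1)^2}\leq e^{-cp/n^2}+1/n!\leq e^{-c\ell_p},
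$$
so $\dE\|\Psi_t\|^p\leq e^{-c\ell_p\lfloor t\rfloor}$. By Minkowski's inequality,
the $L^{p/2}$ norm of $\|V\|$ is at most $Cp/\ell_p$. Therefore
$$
\big(\dE|V^{1/2}G|^p\big)^{1/p}\leq Cp/\sqrt{\ell_p}=Cp^{5/6}(\log p)^{-1/3}.
$$
For $p=cu^{6/5}(\log u)^{2/5}$ with $c$ small, this is at most $u/e$. Markov's
inequality gives $\nu(\{|y|>u\})\leq e^{-p}$.

\emph{Lower bound.} Take $z=(1,0)$, $\phi_0=0$, a small $\eps>0$ and
$n=\lceil\eps^{-3}\rceil$. Consider the event that each of the first $n$ jumps
occurs at a time $t$ such that $X_{t-}\phi_t\in[\eps/2,\eps]$. As long as this
holds, $X_t\phi_t$ starts each sojourn in $[-\eps,0]$ and increases with speed in
$[\frac12,\frac32]$. The admissible durations of the sojourn thus form an interval
of length at least $\eps/3$, contained in $[\eps/3,4\eps]$. So the event has
probability at least $(\eps/4)^n$.

On this event, $|\phi_t|\leq\eps$ and $\rho_t\geq e^{-1/3}$ for
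$t\leq\eps^{-2}/3$, whence $V_{11}\geq c\eps^{-2}$. Given $X$, the first
coordinate of $V^{1/2}G$ is Gaussian with variance $V_{11}$. It follows that
$$
-\log\nu(\{|y|>u\})\leq C\eps^{-3}\log(1/\eps)+Cu^2\eps^2 .
$$
The choice $\eps^5=u^{-2}\log u$ completes the proof.
\end{proof}

\end{document}
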